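\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cj}[1]{\overline{#1}}

\begin{document}
\title[Fourier bases for affine IFS]{Fourier bases for affine iterated function systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay and Jorgensen showed that the invariant measure of an affine iterated function system has an orthonormal basis of exponentials when the system comes from a Hadamard triple and satisfies a reducibility condition. Dutkay, Haussermann and Lai later removed that condition. We give a short, self-contained proof of the unconditional theorem. Both earlier proofs depend on the structure theorem of Cerveau, Conze and Raugi for invariant sets. Here its place is taken by Hilbert's basis theorem and one finite character sum.
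\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

An expansive integer matrix $R$ and a finite set of digits $B\subset\bz^d$ determine an affine iterated function system (IFS), and with it a probability measure $\mu_B$, usually carried by a fractal. Jorgensen and Pedersen \cite{JoPe98} discovered that $L^2(\mu_B)$ can have an orthonormal basis of exponentials $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$ even when $\mu_B$ is singular. Their construction starts from a second digit set $L$, paired with $B$ by a complex Hadamard matrix. Such a pairing readily gives infinite orthogonal families. The difficulty is to find a complete one.

This was done by Strichartz \cite{Str00} under an additional hypothesis, and by \L aba and Wang \cite{LaWa02} for $d=1$. The main theorem of Dutkay and Jorgensen \cite[Theorem 3.8]{DuJo07} does it in every dimension, under a ``reducibility condition'' on the minimal invariant sets of a random walk. Their conjecture that the Hadamard property alone suffices was proved by Dutkay, Haussermann and Lai \cite{DHL19}. We give a new proof of this stronger statement (Theorem \ref{thmain}).

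The proofs in \cite{DuJo07} and \cite{DHL19} are the only earlier ones known to us. Both quote the theorem of Cerveau, Conze and Raugi \cite{CCR96} on invariant sets contained in the zero set of an entire function. In addition, the first uses path measures, martingales and an analysis of cycles. The second uses the strong open set condition \cite{HeLa08}, a normal form for the digits, and a separate construction of a lattice spectrum for certain fibre measures. None of these results is needed below, where we rely only on textbook facts.

The idea is to attach a function $F$ to each partition of $B$ into blocks of equal size, with $F=|\hat\mu_B|^2$ when there is one block. A compactness argument produces translates of $F$ that add up to $1$, unless a certain subset $Z$ of a torus is non-empty. This set is algebraic, and any one of its irreducible components yields a new partition of smaller rank. So we soon reach a partition with $Z=\emptyset$. Collapsing its blocks to points leaves the same problem in a lower dimension.

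Section \ref{secdef} sets up the notation. Section \ref{secres} states the theorem and three propositions which imply it, and Section \ref{secproofs} proves them. We close with two examples and an account of the ideas taken from earlier work.

\section{Definitions and preliminaries}\label{secdef}

Throughout, $R$ is a $d\times d$ integer matrix which is {\it expansive}: its eigenvalues have modulus greater than $1$. We put $S:=R^T$. Let $B\subset\bz^d$ have $N\geq1$ elements, and let $\tau_b(x):=R^{-1}(x+b)$. The invariant measure $\mu_B$ of the IFS $(\tau_b)_{b\in B}$ is the law of the random point
\begin{equation}\label{eqxi}
\xi=\sum_{j=1}^\infty R^{-j}b_j,
\end{equation}
where the digits $b_j$ are independent and uniform in $B$. The attractor $X_B$ is the compact set of all such sums; see \cite{Hut81}. We write $\hat\mu(x):=\int e_x\,d\mu$, and $m_C:=\frac1{\#C}\sum_{b\in C}e_b$ for a finite set $C\subset\bz^d$.

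\begin{definition}
A set $\Lambda\subset\br^d$ is a {\it spectrum} for a probability measure $\mu$ if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. A measure which has a spectrum is {\it spectral}.
\end{definition}

\begin{lemma}[\cite{JoPe98}]\label{lemjp}
Suppose a countable family $(\lambda_i)$ in $\br^d$ satisfies $\sum_i|\hat\mu_B(x+\lambda_i)|^2=1$ for all $x\in\br^d$. Then the $\lambda_i$ are distinct and form a spectrum for $\mu_B$.
\end{lemma}

\begin{proof}
Taking $x=-\lambda_i$ shows that the functions $e_{\lambda_i}$ are orthonormal. The hypothesis is then the case of equality in Bessel's inequality for $e_{-x}$. So their closed span contains every exponential, and equals $L^2(\mu_B)$ by the Stone--Weierstrass theorem.
\end{proof}

\subsection{Hadamard triples}

\begin{definition}
Let $R$ and $B$ be as above, and let $L\subset\bz^d$ have $N$ elements. Then $(R,B,L)$ is a {\it Hadamard triple} if $N^{-1/2}(e^{2\pi iR^{-1}b\cdot l})_{b\in B,\,l\in L}$ is a unitary matrix.
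\end{definition}

From now on $(R,B,L)$ is a Hadamard triple. The inner products of the columns do not change if we translate $L$, or alter its elements modulo $S\bz^d$. In particular we may assume $0\in L$. Applying the matrix to the unit vector $N^{-1/2}(e^{2\pi iR^{-1}b\cdot x})_{b\in B}$ gives
\begin{equation}\label{eqqmf}
\sum_{l\in L}|m_B(S^{-1}(x+l))|^2=1\quad(x\in\br^d).
\end{equation}
Since the rows are distinct, {\it the elements of $B$ are incongruent modulo $R\bz^d$}. Hence a sum $b_0+Rb_1+\dots+R^{p-1}b_{p-1}$ determines its digits $b_j\in B$.

The {\it $p$-th power} of the triple is $(R^p,B^{(p)},L^{(p)})$, where
$$B^{(p)}:=B+RB+\dots+R^{p-1}B,\qquad L^{(p)}:=L+SL+\dots+S^{p-1}L.$$
Grouping the terms of \eqref{eqxi} shows that it has the same measure $\mu_B$. It is again a Hadamard triple. Indeed, the columns indexed by $\lambda=\sum S^il_i$ and $\lambda'=\sum S^il_i'$ have inner product $\prod_{j=1}^pm_B(S^{-j}(\lambda-\lambda'))$. If $i$ is the first index with $l_i\neq l_i'$, then the factor with $j=i+1$ is $m_B(S^{-1}(l_i-l_i'))=0$.

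\begin{lemma}\label{lemdigits}
Outside an event of probability zero, the digits $b_j$ in \eqref{eqxi} are Borel functions of $\xi$.
\end{lemma}

\begin{proof}
The first $q$ digits of an expansion $x=\sum R^{-j}b_j$ are determined by the integer vector $\sum_{j\leq q}R^{q-j}b_j$, which lies in $R^qx-X_B$. The number of integer vectors in this set is bounded independently of $q$. So each point has only finitely many expansions.

Let $E:=\bigcup_{b\neq b'}\tau_b(X_B)\cap\tau_{b'}(X_B)$, and suppose $\mu_B(E)>0$. By Poincar\'e recurrence for the shift, there is a sequence $(b_j)$ whose tail $\sum_{j\geq1}R^{-j}b_{q+j}$ lies in $E$ for infinitely many $q$. For each such $q$, the point $\sum R^{-j}b_j$ has an expansion which first differs from $(b_j)$ in place $q+1$. This gives infinitely many expansions, a contradiction.

So almost surely no tail lies in $E$. Then $b_1$ is the only $b$ with $\xi\in\tau_b(X_B)$, the digit $b_2$ is read in the same way from $R\xi-b_1$, and so on.
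\end{proof}

\subsection{Partitions of the digit set}

For a subgroup $K\subset\bz^d$ with $RK\subset K$, put $D(K):=[K:RK]$. This is the product of the moduli of the eigenvalues of $R$ on the span of $K$. As $R$ is expansive, for two such groups $K'\subset K$ we have
\begin{equation}\label{eqD}
D(K')\leq D(K),\quad\text{with equality if and only if the ranks are equal.}
\end{equation}

\begin{definition}\label{defpart}
By a {\it partition} we mean a partition $\cp$ of $B$ into blocks of a common size $n$. We write $b\sim b'$ if $b$ and $b'$ lie in the same block. Let $H$ be the group generated by the vectors $R^j(b-b')$ with $j\geq0$ and $b\sim b'$. The {\it rank} of $\cp$ is the rank of $H$.

A block lies in one coset of $H$, and its elements are incongruent modulo $RH$, so it has at most $D(H)$ elements. We call $\cp$ {\it full} if $n=D(H)\geq2$, and {\it trivial} if $\cp=\{B\}$.
\end{definition}

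To a partition we attach the functions
$$W:=\frac nN\sum_{C\in\cp}|m_C|^2=\frac1{nN}\sum_{b\sim b'}e_{b-b'},\qquad F(x):=\prod_{j=1}^\infty W(S^{-j}x).$$
Note that $F=\hat\rho$, where $\rho$ is the law of $\sum R^{-j}(b_j-b_j')$ and the pairs $b_j\sim b_j'$ are chosen independently and uniformly. The measure $\rho$ has compact support in the span of $H$. Thus $F$ is continuous, $0\leq F\leq1$, and $F(0)=1$. For the trivial partition, $F=|\hat\mu_B|^2$.

We also define
$$\Gamma:=\{\gamma\in\br^d\,|\,\gamma\cdot h\in\bz\text{ for all }h\in H\},\qquad\bt:=\br^d/\Gamma,$$
$$Z:=\{x+\Gamma\in\bt\,|\,F(x+\gamma)=0\text{ for all }\gamma\in\Gamma\}.$$
The group $\Gamma$ need not be discrete. It contains $\bz^d$ and $S\Gamma$, and $\bt$ is a torus whose characters are the $e_h$ with $h\in H$. In particular $W$ is a function on $\bt$. The set $Z$ is closed, and $0\notin Z$.

The matrix $S$ induces a surjective endomorphism of $\bt$. Its kernel $\ker S=S^{-1}\Gamma/\Gamma$ is a finite group with dual $H/RH$. Orthogonality of the characters of this group gives, for $k\in H$ and $y\in\bt$,
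\begin{equation}\label{eqchar}
\sum_{a\in\ker S}e_k(a)W(y+a)=\frac{D(H)}{nN}\sum_{\substack{b\sim b'\\ b'-b\in k+RH}}e_{b-b'}(y).
\end{equation}
When $k=0$ only the $N$ pairs with $b=b'$ occur, so
\begin{equation}\label{eqsum}
\sum_{a\in\ker S}W(y+a)=\frac{D(H)}n\quad(y\in\bt).
\end{equation}

\begin{remark}\label{rempower}
A partition $\cp$ induces a partition for the $p$-th power of the triple, with blocks $C_0+RC_1+\dots+R^{p-1}C_{p-1}$, where $C_j\in\cp$. The group $H$ is the same, and $W(x)$ is replaced by $W(x)W(Sx)\cdots W(S^{p-1}x)$. Hence $F$, $\bt$ and $Z$ are unchanged.
\end{remark}

\subsection{Algebraic sets}\label{secalg}

A subset of $\bt$ is {\it algebraic} if it is the common zero set of a family of trigonometric polynomials. These are the closed sets of the Zariski topology, for which $S$ and all translations are continuous. A bar will denote Zariski closure.

By Hilbert's basis theorem, every decreasing sequence of algebraic sets is eventually constant. Consequently an algebraic set is the union of finitely many maximal irreducible subsets, its {\it components}, and these are algebraic. Recall that a non-empty set is {\it irreducible} if, whenever it lies in a finite union of algebraic sets, it lies in one of them. This property passes to closures and to Zariski continuous images. See \cite[Section I.1]{Har77}.

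\section{Statement of results}\label{secres}

\begin{theorem}\label{thmain}
For every Hadamard triple $(R,B,L)$ with $R$ expansive, the measure $\mu_B$ is spectral.
\end{theorem}

\begin{remark}
Theorem 3.8 of \cite{DuJo07} has the same conclusion, under the further hypotheses that $0\in B\cap L$ and that the reducibility condition holds. It is therefore contained in Theorem \ref{thmain}.
\end{remark}

The theorem follows from three statements about a partition $\cp$ and the objects $\Gamma$, $F$, $Z$ attached to it.

\begin{proposition}\label{propdescent}
If $Z\neq\emptyset$, then some power of the triple has a full partition whose rank is smaller than that of $\cp$.
\end{proposition}

\begin{proposition}\label{propempty}
If $\cp$ is trivial or full, and $Z=\emptyset$, then there is a countable set $\Lambda\subset\Gamma$ such that
\begin{equation}\label{eqtile}
\sum_{\lambda\in\Lambda}F(x+\lambda)=1\quad(x\in\br^d).
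\end{equation}
\end{proposition}

\begin{proposition}\label{propproj}
Let $\cp$ be full, of rank $r<d$. Then there are a Hadamard triple $(R_1,B_1,L_1)$ in dimension $d-r$ and a linear map $\iota:\br^{d-r}\to\br^d$ such that every spectrum $\Sigma$ of $\mu_{B_1}$ satisfies
\begin{equation}\label{eqproj}
\sum_{\sigma\in\Sigma}|\hat\mu_B(x+\iota\sigma)|^2=F(x)\quad(x\in\br^d).
\end{equation}
\end{proposition}

\section{Proofs}\label{secproofs}

We begin with the step that replaces \cite{CCR96}. The characters which equal $1$ on a component of $Z$ form a group $K$, and the new partition comes from splitting the blocks of $\cp$ modulo $K$.

\begin{proof}[Proof of Proposition \ref{propdescent}]
{\it Step 1: $Z$ is algebraic.} Let $U$ be the span of $H$. Then $\Gamma=U^\perp\oplus\Gamma_0$, where $\Gamma_0$ is the lattice in $U$ dual to $H$, and $F$ is constant along $U^\perp$. Choose $\psi\in C_c^\infty(U)$ with $\hat\psi>0$ everywhere. For instance, take a Gaussian times $\phi*\phi$, with $\phi\in C_c^\infty(U)$ real, even and non-zero. Poisson summation for $(\psi*\rho)e_x\in C_c^\infty(U)$ gives
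$$\sum_{\gamma\in\Gamma_0}\hat\psi(x+\gamma)F(x+\gamma)=\operatorname{vol}(U/H)\sum_{h\in H}(\psi*\rho)(h)\,e_h(x).$$
The right side is a trigonometric polynomial on $\bt$, and the left side vanishes exactly on $Z$.

\smallskip
{\it Step 2: $S$ permutes the components of $Z$.} For $\gamma\in\Gamma$ we have $F(Sx+S\gamma)=W(x)F(x+\gamma)$. So, for $y\in\bt$,
\begin{equation}\label{eqinv}
Sy\in Z\quad\Longrightarrow\quad y\in Z\ \text{ or }\ W(y)=0.
\end{equation}
Together with \eqref{eqsum}, this shows that every point of $Z$ has a preimage in $Z$.

The algebraic sets $Z_j:=\{y\,|\,y,Sy,\dots,S^jy\in Z\}$ decrease, so $Z_j=Z_{j+1}$ for some $j$. Given $z\in Z$, take successive preimages in $Z$ to write $z=S^jy$ with $y\in Z_j$. Then $y\in Z_{j+1}$, so $Sz\in Z$. Hence $SZ=Z$.

As $Y$ runs through the components of $Z$, the irreducible algebraic sets $\cj{SY}$ therefore have union $Z$. Each component lies in one of these sets, and equals it by maximality. There are finitely many components, so $Y\mapsto\cj{SY}$ permutes them.

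Let $p$ be a large multiple of the order of this permutation. Every coset of $\ker S^p$ meets the image of $S^{-p}[0,1]^d$ in $\bt$. For large $p$ this image misses $Z$, because $Z$ is closed and $0\notin Z$. Passing to the $p$-th power (Remark \ref{rempower}), we may thus assume that
\begin{equation}\label{eqfixed}
\cj{SY}=Y\text{ for every component }Y,\text{ and }Z\text{ contains no coset of }\ker S.
\end{equation}
Relations \eqref{eqchar}, \eqref{eqsum} and \eqref{eqinv} hold for any triple and partition, so they remain available.

\smallskip
{\it Step 3: the character sum.} Fix a component $Y$, and put
$$A:=\{a\in\ker S\,|\,Y+a\subset Y\},\qquad K:=\{k\in H\,|\,e_k=1\text{ on }Y\}.$$
By \eqref{eqfixed}, $A$ is a proper subgroup of $\ker S$. Since $e_{Rk}=e_k\circ S$ and $\cj{SY}=Y$, an element $k\in H$ lies in $K$ if and only if $Rk$ does. Thus $K\cap RH=RK$.

We claim that $W=0$ on $Y+a$ for every $a\in\ker S\setminus A$. The set $Y+a$ is irreducible, and $S(Y+a)=SY\subset Z$. By \eqref{eqinv}, it lies either in $\{W=0\}$ or in a component $Y'$ of $Z$. In the second case $Y=\cj{S(Y+a)}\subset\cj{SY'}=Y'$, so $Y'=Y$ and $a\in A$. This proves the claim.

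Now let $k\in H$ satisfy $e_k=1$ on $A$. For $y\in Y$, the claim shows that the left sides of \eqref{eqchar} and \eqref{eqsum} are equal. Therefore
$$\sum_{\substack{b\sim b'\\ b'-b\in k+RH}}e_{b-b'}(y)=N\quad(y\in Y).$$
Each $b$ occurs here with at most one $b'$, because the digits are incongruent modulo $RH$. So there are exactly $N$ terms, and each equals $1$ on $Y$. We have shown:
\begin{itemize}
\item[$(*)$] If $k\in H$ and $e_k=1$ on $A$, then for each $b\in B$ there is $b'\sim b$ with $b'-b\in K\cap(k+RH)$.
\end{itemize}

\smallskip
{\it Step 4: the new partition.} Some non-trivial character of $\ker S$ is trivial on $A$. So $(*)$ applies to some $k\notin RH$, and it follows that $K\neq\{0\}$. Hence $D(K)\geq2$.

Write $b\approx b'$ if $b\sim b'$ and $b-b'\in K$. Let $H'\subset K$ be the group generated by the vectors $R^j(b-b')$ with $j\geq0$ and $b\approx b'$. Statement $(*)$ applies to every $k\in K$, since $e_k(a)=e_k(y+a)/e_k(y)=1$ for $a\in A$ and $y\in Y$. For such $k$ we have $K\cap(k+RH)=k+RK$. So each class $C$ of $\approx$ has at least $D(K)$ elements. It has at most $D(H')$ elements, as in Definition \ref{defpart}. With \eqref{eqD} we get
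$$2\leq D(K)\leq\#C\leq D(H')\leq D(K).$$
Hence the classes of $\approx$ form a full partition.

Suppose $H'$ had the same rank as $H$. Then $\#C=D(H)\geq n$, so $\approx$ would coincide with $\sim$, and $H=H'\subset K$. Every character of $\bt$ would then equal $1$ on $Y$, giving $Y=\{0\}$. This contradicts $0\notin Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propempty}]
There is a finite set $J\subset\Gamma$, containing $0$, such that
$$\sum_{l\in J}W(S^{-1}(x+l))=1\quad(x\in\br^d).$$
If $\cp$ is trivial, take $J=L$ and use \eqref{eqqmf}. If $\cp$ is full, take representatives of $\Gamma/S\Gamma$ and use \eqref{eqsum}.

Put $F_q(x):=\prod_{j=1}^qW(S^{-j}x)$. This function is $S^q\Gamma$-periodic, and $F(x)=F_q(x)F(S^{-q}x)$. Say that a finite family $\Delta$ in $\Gamma$ has {\it level} $q$ if $\sum_{\lambda\in\Delta}F_q(x+\lambda)=1$ for all $x$. Such a family has no repetitions, since $F_q(0)=1$. By periodicity, it keeps its level when its points are moved by vectors of $S^q\Gamma$. Moreover $\Delta+S^qJ$ contains $\Delta$ and has level $q+1$, because
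$$\sum_{l\in J}F_{q+1}(x+S^ql)=F_q(x)\sum_{l\in J}W(S^{-1}(S^{-q}x+l))=F_q(x).$$

As $\varepsilon$ decreases to $0$, the open sets
$$O_\varepsilon:=\{y\in\br^d\,|\,F(y+t)>\varepsilon\text{ whenever }|t|\leq\varepsilon\}$$
increase to $\{F>0\}$. Since $Z=\emptyset$, their images cover the compact space $\bt$. So we can fix $\varepsilon$ with $O_\varepsilon+\Gamma=\br^d$ and $0\in O_\varepsilon$.

We construct sets $\Lambda_0\subset\Lambda_1\subset\cdots$, of levels $q_0<q_1<\cdots$, with $S^{-q_i}\Lambda_i\subset O_\varepsilon$. Start with $\Lambda_0=\{0\}$ and $q_0=0$. Given $\Lambda_{i-1}$, choose $q_i>q_{i-1}$ so large that $S^{-q_i}\Lambda_{i-1}\subset O_\varepsilon$. Enlarge $\Lambda_{i-1}$ to a set of level $q_i$. Then move each new point into $S^{q_i}O_\varepsilon$ by a vector of $S^{q_i}\Gamma$. The result is $\Lambda_i$.

Let $\Lambda:=\bigcup_i\Lambda_i$ and fix $x$. From $F\leq F_{q_i}$ we get $\sum_{\lambda\in\Lambda}F(x+\lambda)\leq1$. For large $i$ we have $|S^{-q_i}x|\leq\varepsilon$, and hence
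$$\chi_{\Lambda_i}(\lambda)F_{q_i}(x+\lambda)\leq\varepsilon^{-1}F(x+\lambda)\quad(\lambda\in\Lambda).$$
The left side has sum $1$ over $\Lambda$, and tends to $F(x+\lambda)$ as $i\to\infty$. Dominated convergence gives \eqref{eqtile}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propproj}]
For $M\in GL_d(\bz)$, passing to the triple $(MRM^{-1},MB,(M^T)^{-1}L)$ and the partition $M\cp$ merely composes $\hat\mu_B$ and $F$ with $M^T$. The span of $H$ is a rational $R$-invariant subspace, so we may assume that it is $\{0\}\times\br^r$. Then
$$R=\begin{bmatrix}R_1&0\\ *&R_2\end{bmatrix},\qquad S=\begin{bmatrix}R_1^T&*\\0&R_2^T\end{bmatrix},\qquad|\det R_2|=D(H)=n,$$
with $R_1$ expansive. Let $\pi$ be the projection onto the first $d-r$ coordinates. Put $B_1:=\pi B$ and $\iota\sigma:=(\sigma,0)$.

Digits with the same image under $\pi$ have second components which are incongruent modulo $R_2\bz^r$, so there are at most $n$ of them. Since $\pi$ is constant on each block, the blocks are exactly the fibres of $\pi:B\to B_1$. In particular $\#B_1=N/n$.

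By the pigeonhole principle, some $N/n$ elements of $L$ have second components in the same class modulo $R_2^T\bz^r$. After a common translation, and changes modulo $S\bz^d$, they take the form $(l,0)$, with $l$ in a set $L_1\subset\bz^{d-r}$. Their columns are still orthogonal, and $R^{-1}b\cdot(l,0)=R_1^{-1}\pi b\cdot l$. As $\pi b$ takes each value in $B_1$ exactly $n$ times, $(R_1,B_1,L_1)$ is a Hadamard triple.

Let $C_j$ be the block containing the digit $b_j$ in \eqref{eqxi}. The point $\pi\xi=\sum R_1^{-j}\pi b_j$ has law $\mu_{B_1}$ and is a function of the sequence $(C_j)$. Conversely, it determines this sequence almost surely, by Lemma \ref{lemdigits} for $(R_1,B_1,L_1)$. Given $(C_j)$, the digits are independent and uniform in their blocks. So for fixed $x$ there is a bounded Borel function $g$ with
$$g(\pi\xi)=\be[e_x(\xi)\,|\,\pi\xi]=\prod_{j=1}^\infty m_{C_j}(S^{-j}x)\quad\text{almost surely.}$$
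Then $\hat\mu_B(x+\iota\sigma)=\int g\,e_\sigma\,d\mu_{B_1}$. Parseval's identity and the independence of the $C_j$ give
\[
\sum_{\sigma\in\Sigma}|\hat\mu_B(x+\iota\sigma)|^2=\be|g(\pi\xi)|^2=\prod_{j=1}^\infty\be|m_{C_j}(S^{-j}x)|^2=F(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
We use induction on $d$. Start with the trivial partition, and apply Proposition \ref{propdescent} as long as $Z\neq\emptyset$. Each application lowers the rank and leaves $\mu_B$ unchanged. So we reach a partition with $Z=\emptyset$, and Proposition \ref{propempty} gives a set $\Lambda$ satisfying \eqref{eqtile}.

If no application was needed, then $F=|\hat\mu_B|^2$, and $\Lambda$ is a spectrum by Lemma \ref{lemjp}. Otherwise the partition is full, of rank $r$ with $1\leq r<d$; this cannot happen when $d=1$. By the induction hypothesis, the measure $\mu_{B_1}$ of Proposition \ref{propproj} has a spectrum $\Sigma$. Combining \eqref{eqproj} and \eqref{eqtile},
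$$\sum_{\lambda\in\Lambda}\sum_{\sigma\in\Sigma}|\hat\mu_B(x+\lambda+\iota\sigma)|^2=\sum_{\lambda\in\Lambda}F(x+\lambda)=1\quad(x\in\br^d).$$
By Lemma \ref{lemjp}, $\Lambda+\iota\Sigma$ is a spectrum for $\mu_B$.
\end{proof}

\section{Examples}

Both cases of the last proof occur in the plane, with the digits $B=\{0,1\}\times\{0,3\}$.

\begin{example}
The system studied in \cite[Section 5]{DuJo07} has
$$R=\begin{bmatrix}4&0\\1&4\end{bmatrix},\qquad L=\{0,2\}\times\{0,2\}.$$
For the trivial partition, $H=\Gamma=\bz^2$. The only line through $0$ invariant under $R^p$ is the vertical axis. So a full partition of rank one would put $4^p$ points of $B^{(p)}$, that is, all of them, on one vertical line. This is impossible. By Propositions \ref{propdescent} and \ref{propempty}, $Z$ is empty and $\mu_B$ has a spectrum contained in $\bz^2$.
\end{example}

\begin{example}
Now let
$$R=\begin{bmatrix}4&0\\1&2\end{bmatrix},\qquad L=\{0,2\}\times\{0,1\}.$$
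For the trivial partition, $Z$ contains the point $(0,1/3)$; see \cite[Section 2]{DLW16}. The partition of $B$ by the first coordinate is full, with $H=\{0\}\times3\bz$ and
$$W(x)=\cos^2(3\pi x_2),\qquad F(x)=\left(\frac{\sin3\pi x_2}{3\pi x_2}\right)^2.$$
Here \eqref{eqtile} holds with $\Lambda=\{0\}\times\frac13\bz$. The projected triple is $(4,\{0,1\},\{0,2\})$. By \cite{JoPe98}, after rescaling, the set $\Sigma$ of finite sums $\sum_{j\geq0}4^ja_j$ with $a_j\in\{0,2\}$ is a spectrum for its measure. Hence $\Sigma\times\frac13\bz$ is a spectrum for $\mu_B$.
\end{example}

\addvspace{\medskipamount}\noindent\textbf{Notes on the literature.}
Theorem \ref{thmain} is due to Dutkay, Haussermann and Lai \cite{DHL19}, and their paper is the closest to this one. From it we take the periodic zero set and the induction on the dimension. Full partitions are a version of the quasi-product form used there, which originates with Lagarias and Wang \cite{LagWa97}. Once the theorem of \cite{CCR96} has been applied, \cite{DHL19} obtains that form from a finite Fourier transform and the case of equality in the triangle inequality, much as we obtain $(*)$.

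The proof of Proposition \ref{propempty} adapts the construction of \cite{DHL19} for an empty periodic zero set (see also \cite{DLW16}). It ends with a limit argument of the kind used by Cohen \cite{Coh90} and Strichartz \cite{Str00}. Lemma \ref{lemdigits} is the no-overlap property established in \cite{DHL19}, here with a direct proof. The averaged weight $W$, its product $F$ and the identity \eqref{eqproj} appear in \cite[Section 4]{DuJo07} under the reducibility condition.

Periodizing to obtain a trigonometric polynomial, as in Step 1, is a familiar device in wavelet theory. The chain argument for $SZ=Z$ in Step 2 is in Lawton \cite[Section 2]{Law08}, who goes on to classify the real analytic sets with this property. Stabilizers of subvarieties are a standard tool in the study of torsion points; see \cite{Hin88}.

What we have not found elsewhere is the descent on partitions in Proposition \ref{propdescent}. It obtains the structure of the digits from the irreducibility of $Y$, without determining the shape of $Y$. It also lets the single construction of Proposition \ref{propempty} serve both for $\mu_B$ and for its fibres.

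\begin{thebibliography}{LagWa97}

\bibitem[CCR96]{CCR96} D. Cerveau, J.-P. Conze and A. Raugi, {\it Ensembles invariants pour un op\'erateur de transfert dans $\br^d$}, Bol. Soc. Brasil. Mat. {\bf 27} (1996), 161--186.

\bibitem[Coh90]{Coh90} A. Cohen, {\it Ondelettes, analyses multir\'esolutions et filtres miroirs en quadrature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 439--459.

\bibitem[DHL19]{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, {\it Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. {\bf 371} (2019), 1439--1481.

\bibitem[DLW16]{DLW16} D. E. Dutkay, C.-K. Lai and Y. Wang, {\it Fourier bases and Fourier frames on self-affine measures}, arXiv:1602.04750.

\bibitem[DuJo07]{DuJo07} D. E. Dutkay and P. E. T. Jorgensen, {\it Fourier frequencies in affine iterated function systems}, J. Funct. Anal. {\bf 247} (2007), 110--137; arXiv:math/0604547.

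\bibitem[Har77]{Har77} R. Hartshorne, {\it Algebraic geometry}, Springer, New York, 1977.

\bibitem[HeLa08]{HeLa08} X.-G. He and K.-S. Lau, {\it On a generalized dimension of self-affine fractals}, Math. Nachr. {\bf 281} (2008), 1142--1158.

\bibitem[Hin88]{Hin88} M. Hindry, {\it Autour d'une conjecture de Serge Lang}, Invent. Math. {\bf 94} (1988), 575--603.

\bibitem[Hut81]{Hut81} J. E. Hutchinson, {\it Fractals and self-similarity}, Indiana Univ. Math. J. {\bf 30} (1981), 713--747.

\bibitem[JoPe98]{JoPe98} P. E. T. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. {\bf 75} (1998), 185--228.

\bibitem[LaWa02]{LaWa02} I. \L aba and Y. Wang, {\it On spectral Cantor measures}, J. Funct. Anal. {\bf 193} (2002), 409--420.

\bibitem[LagWa97]{LagWa97} J. C. Lagarias and Y. Wang, {\it Integral self-affine tiles in $\br^n$. Part II: Lattice tilings}, J. Fourier Anal. Appl. {\bf 3} (1997), 83--102.

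\bibitem[Law08]{Law08} W. Lawton, {\it Proof of the hyperplane zeros conjecture of Lagarias and Wang}, J. Fourier Anal. Appl. {\bf 14} (2008), 588--605; arXiv:math/0703249.

\bibitem[Str00]{Str00} R. S. Strichartz, {\it Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. {\bf 81} (2000), 209--238.

\end{thebibliography}
\end{document}
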